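\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\sN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\mathsf d}

\begin{document}

\title{A short proof of the discrete approximation\\ to time-changed Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Yu showed that Brownian motion on $\Rd$, time-changed by a smooth Radon measure of full quasi-support, is the limit of random walks whose mean holding times are obtained by mollifying the measure. We give a short proof of both of their convergence theorems, under weaker assumptions. As a function of the starting point, the clock of the time change is the convolution of the measure with the reflected occupation measure of the path. Its convergence then follows from Plancherel's theorem.
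\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $W$ be a standard Brownian motion on $\Rd$, $d\ge1$, with $W_0=0$. A Radon measure $\mu$ that charges no polar set determines a positive continuous additive functional (PCAF) $A$ of Brownian motion; see \cite{CF,FOT}. We write $A^x_t:=A_t(x+W)$ for its value along the path started at $x$, and call $A^x$ the \emph{clock}. If $\mu(dx)=a(x)dx$, then $A^x_t=\int_0^ta(x+W_s)ds$. In general $\mu$ may be singular, and $A$ is tied to it by the Revuz formula
\begin{equation}\label{revuz}
\lim_{t\downarrow0}\frac1t\int_{\Rd}\E\Big[\int_0^tf(x+W_s)\,dA^x_s\Big]dx=\int_{\Rd}f\,d\mu
\qquad\text{for Borel }f\ge0.
\end{equation}
The time-changed Brownian motion started at $x$ is
\[
X_t:=x+W_{\tau_t},\qquad \tau_t:=\inf\{s\ge0:A^x_s>t\}.
\]
When $\tau_t=\infty$ we put $X_t:=\partial$, the point at infinity of the one-point compactification $\Rd_\partial$.

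Chen and Yu \cite{CY} recently proved that $X$ is the limit of explicit random walks built from $\mu$ alone. The purpose of this paper is to give a short proof of their results.

Their scheme is the following. Take probability densities $\varrho$ and $\phi$ on $\Rd$. As in \cite{CY}, we always assume:
\begin{enumerate}
\item[(a)] $\varrho$ is even and has covariance matrix $\sigma^2I$, where $0<\sigma<\infty$;
\item[(b)] the Radon measure $\mu$ charges no polar set, and its quasi-support is all of $\Rd$.
\end{enumerate}
For $r>0$ put
\[
\phi_r(x):=r^{-d}\phi(x/r),\qquad a_r(x):=\int\phi_r(y-x)\,\mu(dy),\qquad \mu_r(dx):=a_r(x)\,dx.
\]
The process $X^r$ stays at a point $x$ for an exponential time with mean $\sigma^2r^2a_r(x)$. It then jumps to $x+r\xi$, where $\xi$ is an independent sample from $\varrho$. If the jump times accumulate, $X^r$ is sent to $\partial$. (In \cite{CY} the mean holding time is set to $1$ where $a_r=0$. Such points will almost surely not be visited.)

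We use the following conditions, in which $\hat f(z):=\int e^{iz\cdot x}f(x)dx$.
\begin{enumerate}[label=(H.\arabic*),ref=(H.\arabic*)]
\item\label{H1} $\phi$ is bounded and compactly supported, and $\sup_z|z|\,|\hat\phi(z)|<\infty$.
\item\label{H2} $\phi>0$ on some open ball.
\item\label{H3} For each $R>0$ there are $C_R>0$ and $\beta=\beta(R)>d-2$ such that $\mu(B(x,s))\le C_Rs^\beta$ whenever $|x|<R$ and $0<s<1$.
\end{enumerate}

\begin{remark}\label{compare}
These conditions follow from assumptions (A.1)--(A.3) of \cite{CY}.
\begin{enumerate}[label=(\roman*)]
\item Assumption (A.1) asks that $\phi$ be bounded and compactly supported, with weak gradient satisfying $|\nabla\phi|\le C\varrho$. Then $\nabla\phi$ is integrable, which gives \ref{H1}.
\item Assumption (A.2) asks that $\varrho$ be bounded and have a finite moment of some order greater than $d-2$. Under (A.1) and (A.2) the density $\phi$ has a Lipschitz version, which is the one used in \cite{CY}. It satisfies \ref{H2}.
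\item Assumption (A.3) consists of \ref{H3} together with a bound on the local integrals of $1/a_r$ as $r\downarrow0$.
\end{enumerate}
\end{remark}

Let $\DD([0,\infty);E)$ be the space of c\`adl\`ag paths in $E$ with the Skorokhod $J_1$ topology. By Remark \ref{compare}, the next two theorems contain Theorems 1.2 and 1.3 of \cite{CY}.

\begin{thm}[Approximation under absolutely continuous initial distributions]\label{main1}
Assume \ref{H1}. Let $f_0\in C_c(\Rd)$ with $f_0\ge0$ and $f_0\not\equiv0$, and let $\nu_r$ and $\nu$ be the probability measures proportional to $f_0\cdot\mu_r$ and $f_0\cdot\mu$. As $r\downarrow0$, the process $X^r$ with initial distribution $\nu_r$ converges in law in $\DD([0,\infty);\Rd_\partial)$ to $X$ with initial distribution $\nu$.
\end{thm}

\begin{thm}[Approximation under individual starting points]\label{main2}
Assume \ref{H1}--\ref{H3}, and let $x_r\to x_0$ in $\Rd$ as $r\downarrow0$. Then $X^r$ started at $x_r$ converges in law in $\DD([0,\infty);\Rd_\partial)$ to $X$ started at $x_0$.
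\end{thm}

Thus nothing beyond (a) is required of $\varrho$, the mollifier need not be related to $\varrho$, and no quantitative lower bound on $\mu$ is needed. When $d\le2$ the proofs give convergence in $\DD([0,\infty);\Rd)$. The Liouville measure with parameter $\gamma\in(0,2)$ almost surely satisfies (b) and \ref{H3}, by \cite[Theorems 2.2 and 2.7]{GRV}. So the application given in \cite{CY} extends as follows.

\begin{corollary}
Let $d=2$ and assume \ref{H1} and \ref{H2}. For almost every realization $\mu$ of the Liouville measure, and whenever $x_r\to x_0$, the process $X^r$ started at $x_r$ converges in law in $\DD([0,\infty);\R^2)$ to Liouville Brownian motion started at $x_0$.
\end{corollary}

The proof in \cite{CY}, the only earlier one we know of, studies the time-changed processes themselves. For the first theorem it uses Mosco convergence on varying $L^2$-spaces, killed and stopped processes, and a tightness criterion of Aldous. For the second it adds Green function bounds and H\"older estimates for harmonic functions and semigroups. We need none of these. We prove instead that the walk before the time change converges jointly with its clock, in three steps.
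\begin{enumerate}[label=(\roman*)]
\item Freeze the path and vary the starting point. The function $x\mapsto A^x_t$ is the density of the convolution of $\mu$ with the occupation measure of $-W$, and the same holds for the walk with $\mu_r$ in place of $\mu$. Plancherel's theorem and dominated convergence then give convergence of the clocks for Lebesgue-a.e.\ starting point.
\item Starting from $\mu$ amounts to starting from Lebesgue measure and shifting the path to a time sampled from $dA$. Hence (i) and Fatou's lemma give Theorem \ref{main1}.
\item After any positive time, the law of the walk has a bounded density up to a vanishing error, so (i) applies from that time on. Doob's inequality and \ref{H3} show that the clock gains little before that time. This gives Theorem \ref{main2}.
\end{enumerate}

Several ingredients come from earlier work. Deducing convergence of time changes from convergence of clocks goes back to Stone \cite{St}. It is used by Croydon, Hambly and Kumagai \cite{CHK} for resistance forms, and by Ooi \cite{O1} for Gaussian multiplicative chaos in the $L^2$ regime. Limit theorems for additive functionals that apply in higher dimensions are proved in \cite{BK,KK,Ku,No}. They require uniform control of potentials, such as a uniform Kato condition, which is not available in Theorem \ref{main1}. Treating an initial time interval separately, as in (iii), is a familiar device in that literature. For a fixed process, continuity of the PCAF with respect to the energy of its measure is studied in \cite{NTTU,O2}.

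The use of Plancherel's theorem on occupation measures is Berman's method for local times \cite{Be}, and the view of $x\mapsto\int_0^tf(x+w_s)ds$ as a convolution is central to \cite{CG}. The identity behind (ii) is the known description of the Palm measure of an additive functional; see \cite{LMT} for linear Brownian motion. Passing to the limit in Palm measures when the intensities converge is a standard idea in the theory of random measures. We prove the forms of these facts that we need.

Section \ref{S2} lists the textbook results that we quote and proves one estimate for the walk. Section \ref{S3} carries out steps (i) and (ii), and Section \ref{S4} carries out step (iii).

We write $B(x,s)$ for the open ball, and $c,C$ for positive constants that do not depend on $r$ and may change from line to line. We give $\Rd_\partial$ the chordal metric $\dist$, normalized so that $\dist(x,y)\le|x-y|$ and $\dist(x,\partial)\le1/|x|$. Recall that $J_1$ convergence to a continuous path is the same as locally uniform convergence.

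\section{Preliminaries}\label{S2}

\subsection{Some facts from potential theory}

We use three standard facts about Brownian motion. The first and third are what is needed to define $X$.

\begin{enumerate}[label=(P.\arabic*),ref=(P.\arabic*)]
\item\label{P1} The PCAF $A$ is adapted to the augmented Brownian filtration and satisfies \eqref{revuz}. On a shift-invariant set $\Lambda$ of continuous paths $w$, the function $t\mapsto A_t(w)$ is finite, continuous and nondecreasing, and
\[
A_{s+t}(w)=A_s(w)+A_t(w_{s+\cdot})\qquad\text{for all }s,t\ge0.
\]
There is a polar set $\sN$ such that $x+W\in\Lambda$ a.s.\ for every $x\notin\sN$ \cite[Theorem 4.1.1]{CF}. For such $x$, the clock $A^x$ is a.s.\ strictly increasing by (b), and $A^x_\infty=\infty$ a.s.\ if $d\le2$ \cite[Theorems 5.2.1 and 5.2.5]{CF}. These two properties pass from quasi-every $x$ to every $x\notin\sN$ by additivity, since $W_\delta$ has a density for each $\delta>0$.

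\item\label{P2} There are increasing compact sets $K_j$ with $\mu(\Rd\setminus\bigcup_jK_j)=0$ such that each $\kappa=\1_{K_j}\mu$ has finite energy integral \cite[Theorem 2.2.4]{FOT}. For Brownian motion this means $\kappa\in H^{-1}(\Rd)$, that is,
\[
\int\frac{|\hat\kappa(z)|^2}{1+|z|^2}\,dz<\infty.
\]

\item\label{P3} If $\1_{B(0,R)}\mu$ has a bounded $1$-potential for every $R$, then $A$ can be chosen with $\sN=\emptyset$ \cite[Theorem 5.1.7]{FOT}.
\end{enumerate}

Condition \ref{H3} implies the hypothesis of \ref{P3}. Indeed, the $1$-potential kernel is bounded if $d=1$. If $d\ge2$ it is at most $C|x|^{-\alpha}$ with $d-2<\alpha<\beta(R+1)$, and one sums over dyadic annuli. So under \ref{H3} we take $\sN=\emptyset$, and $X$ can start anywhere.

Adaptedness has the following consequence. Given a $\sigma$-finite initial measure, $A_t$ agrees almost everywhere with a Borel function of the path on $[0,t]$. In particular $A^x_t(\omega)$ is measurable for the completion of $dx\otimes\P$, and Fubini's theorem applies to it.

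\subsection{The random walk and its clock}\label{S2.2}

Let $W^r$ be the compound Poisson process started at $0$ with jump rate $(\sigma r)^{-2}$ and jumps distributed as $r\xi$. It is a martingale with $\E|W^r_t|^2=d\,t$, and
\[
\E e^{iz\cdot W^r_t}=e^{-t\psi_r(z)},\qquad \psi_r(z):=\frac{1-\hat\varrho(rz)}{\sigma^2r^2}.
\]
Since $\psi_r(z)\to|z|^2/2$, Donsker's theorem for L\'evy processes \cite[Theorem 15.17]{Ka} shows that $W^r$ converges in law to $W$. Define
\[
A^{r,x}_t:=\int_0^ta_r(x+W^r_s)\,ds,\qquad Z^{r,x}:=(x+W^r,A^{r,x}),\qquad Z^x:=(x+W,A^x).
\]
The last two are random elements of $\DD:=\DD([0,\infty);\Rd\times\R)$. On $\DD$ we use the shifts
\[
\Theta_s(w,b):=(w_{s+\cdot},\,b_{s+\cdot}-b_s).
\]

From now on \ref{H1} is in force, so $a_r$ is locally bounded. By (b), $\mu$ charges every nonempty open set. Hence $a_r>0$ everywhere under \ref{H2}. In any case $a_r>0$ a.e., as noted in \cite{CY}: if $E$ is bounded and has positive Lebesgue measure, then $\phi_r*\1_E$ is continuous and not identically zero, so $\int_Ea_r\,dx=\int\phi_r*\1_E\,d\mu>0$.

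Consequently, if $a_r(x)>0$, the walk $x+W^r$ a.s.\ visits only points $y$ with $a_r(y)>0$. During a visit to $y$, the clock $A^{r,x}$ gains an exponential amount with mean $\sigma^2r^2a_r(y)$. Thus $X^r$ started at $x$ is the time change of $x+W^r$ by the inverse of $A^{r,x}$. If $d\le2$, the walk is recurrent and its steps have a density, so $A^{r,x}_\infty=\infty$ a.s.

The next lemma contains all the estimates on the law of the walk that we need.

\begin{lemma}\label{walk}
There are $c,C>0$, depending only on $\varrho$, such that for all $r,t>0$, $x,z\in\Rd$ and Borel $f\ge0$,
\begin{gather}
\psi_r(z)\ge c\,(|z|^2\wedge r^{-2}),\label{symbol}\\
\E f(x+W^r_t)\le Ct^{-d/2}\int f(y)\,dy+2e^{-ct/r^2}\sup f.\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
Let $h:=\varrho\wedge1$ and $m:=\int h>0$. The function $h$ is even and lies in $L^1\cap L^2$. We have
\begin{equation}\label{gap}
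m-|\hat h(z)|\ge c\,(|z|^2\wedge1).
\end{equation}
Near $0$ this follows from Taylor's formula. Away from $0$ it holds because $|\hat h|$ is continuous, is less than $m$ there, and vanishes at infinity. Since $1-\hat\varrho(z)=\int(1-\cos(z\cdot y))\varrho(y)dy\ge m-\hat h(z)$, we get \eqref{symbol}.

Put $s:=t/(\sigma r)^2$. Then $W^r_t$ has the law of $r(V+V')$, where $V$ and $V'$ are independent compound Poisson sums with intensities $sh$ and $s(\varrho-h)$. The probability that $V$ has at most one summand is $(1+ms)e^{-ms}\le2e^{-ms/2}$. The rest of the law of $V$ has Fourier transform $e^{-ms}\sum_{k\ge2}(s\hat h)^k/k!$, whose modulus is at most $e^{-s(m-|\hat h|)}(1\wedge s^2|\hat h|^2)$. By \eqref{gap}, the integral of this bound is at most
\[
\int_{|z|\le1}e^{-cs|z|^2}dz+s^2e^{-cs}\|\hat h\|_2^2\le Cs^{-d/2}.
\]
By Fourier inversion, the corresponding part of the law of $rV$ has a density bounded by $Ct^{-d/2}$. Conditioning on $V'$ gives \eqref{smooth}.
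\end{proof}

\section{Approximation under absolutely continuous initial distributions}\label{S3}

For both theorems it suffices to show that every sequence $r_n\downarrow0$ in $(0,1]$ has a subsequence along which the stated convergence holds. Fix such a sequence, and write $W^n$, $a_n$, $\mu_n$, $A^{n,x}$, and so on, for the objects with $r=r_n$. By Skorokhod's representation theorem we may assume that
\begin{equation}\label{coupling}
W^n\to W\quad\text{locally uniformly, almost surely.}
\end{equation}
No other property of this coupling will be used.

\subsection{Convergence of the clocks}

We first show that the Revuz formula holds path by path.

\begin{lemma}\label{pathwise}
Almost surely, for every Borel function $G\ge0$ on $[0,\infty)\times\Rd$,
\begin{equation}\label{pw}
\int_{\Rd}\int_0^\infty G(s,x+W_s)\,dA^x_s\,dx=\int_0^\infty\int_{\Rd}G(s,y)\,\mu(dy)\,ds.
\end{equation}
\end{lemma}

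\begin{proof}
Fix a bounded box $Q$ with rational vertices and set
\[
L_t:=\int_{\Rd}\int_0^t\1_Q(x+W_s)\,dA^x_s\,dx.
\]
Up to a null set, $L_t$ is a function of $W|_{[0,t]}$. Additivity of $A$ and the substitution $y=x+W_t$ give $L_{t+u}=L_t+L'_u$, where $L'$ is defined as $L$ is, but from the Brownian motion $W_{t+\cdot}-W_t$. Hence $\E L_t=k\,\E L_{t/k}$ for all $k\ge1$, and \eqref{revuz} yields $\E L_t=t\mu(Q)<\infty$.

So $L$ is finite and has independent increments. It is continuous by dominated convergence. A continuous process with independent increments started at $0$ is Gaussian \cite[Theorem 13.4]{Ka}, and a nonnegative Gaussian variable is constant. Therefore $L_t=t\mu(Q)$ a.s.

Thus, outside one null set, the measures defined by the two sides of \eqref{pw} agree on all sets $[0,t]\times Q$ with $t$ and $Q$ rational. They are therefore equal.
\end{proof}

The null set does not depend on $G$, so $G$ may depend on the path. The next proposition is the main step of the paper.

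\begin{prop}\label{clocks}
There is a subsequence along which $Z^{n,x}\to Z^x$ locally uniformly for $dx\otimes\P$-a.e.\ $(x,\omega)$.
\end{prop}

\begin{proof}
Fix $t>0$. Let $K=K_j$ be as in \ref{P2} and $\kappa:=\1_K\mu$. The parts of $A^{n,x}_t$ and $A^x_t$ that come from $\kappa$ are
\[
U_n(x):=\int_0^t\!\int\phi_{r_n}(y-x-W^n_s)\,\kappa(dy)\,ds,\qquad
U(x):=\int_0^t\1_K(x+W_s)\,dA^x_s.
\]
Use Fubini's theorem for $U_n$. For $U$, use \eqref{pw}, extended by linearity to $G(s,y)=\1_{\{s\le t\}}\1_K(y)e^{iz\cdot(y-W_s)}$. We find that both functions are integrable, with $\hat U_n=\hat\kappa\,\ell_n$ and $\hat U=\hat\kappa\,\ell$, where
\[
\ell_n(z):=\hat\phi(-r_nz)\int_0^te^{-iz\cdot W^n_s}ds,\qquad
\ell(z):=\int_0^te^{-iz\cdot W_s}ds.
\]
Both $|\ell_n|$ and $|\ell|$ are at most $t$. So \eqref{coupling} gives $\E|\ell_n(z)-\ell(z)|^2\to0$ for each $z$. Moreover, by \ref{H1} and \eqref{symbol},
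\[
\E|\ell_n(z)|^2=|\hat\phi(r_nz)|^2\int_0^t\!\!\int_0^te^{-|s-u|\psi_{r_n}(z)}\,ds\,du
\le Ct\,\frac{1\wedge|r_nz|^{-2}}{|z|^2\wedge r_n^{-2}}=\frac{Ct}{|z|^2},
\]
and likewise $\E|\ell(z)|^2\le4t/|z|^2$. Hence $\E|\ell_n(z)-\ell(z)|^2\le C_t/(1+|z|^2)$. By Plancherel's theorem, \ref{P2} and dominated convergence,
\begin{equation}\label{L2}
\E\|U_n-U\|_2^2=(2\pi)^{-d}\int|\hat\kappa(z)|^2\,\E|\ell_n(z)-\ell(z)|^2\,dz\longrightarrow0.
\end{equation}

The rest of $\mu$ is controlled by its mass. Fix a ball $D$. By \eqref{coupling} there is an a.s.\ finite random $R$, not depending on $j$, such that $B(0,R)$ contains $D+W_s$ and $D+W^n_s+r_n\operatorname{supp}\phi$ for all $s\le t$ and all $n$. The functions $A^{n,x}_t-U_n(x)$ and $A^x_t-U(x)$ are nonnegative. By Fubini's theorem and \eqref{pw} respectively, each has integral at most $t\mu(B(0,R)\setminus K_j)$ over $D$. Thus
\[
\int_D|A^{n,x}_t-A^x_t|\,dx\le|D|^{1/2}\|U_n-U\|_2+2t\,\mu(B(0,R)\setminus K_j).
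\]
Letting $n\to\infty$ and then $j\to\infty$, we see from \eqref{L2} that the left side tends to $0$ in probability. So $A^{n,x}_t\to A^x_t$ in $dx\otimes\P$-measure on $D\times\Omega$.

A diagonal argument now gives a subsequence along which, for a.e.\ $(x,\omega)\in\Rd\times\Omega$, we have $A^{n,x}_t\to A^x_t$ for all rational $t$. The clocks are nondecreasing and the limit is continuous, so the convergence is locally uniform. Together with \eqref{coupling}, this proves the proposition.
\end{proof}

For the rest of the paper we work along this subsequence.

\subsection{Convergence in the Skorokhod topology}

Joint convergence of the path and its clock passes to the time change, even when the limit explodes.

\begin{prop}\label{timechange}
Let $\pi_n$ and $\pi$ be probability measures on $\Rd$ with $\pi_n(\{a_n=0\})=0$ and $\pi(\sN)=0$. Suppose that
\begin{equation}\label{joint}
\int\E F(Z^{n,x})\,\pi_n(dx)\longrightarrow\int\E F(Z^x)\,\pi(dx)
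\end{equation}
for every continuous $F:\DD\to[0,1]$. Then $X^n$ with initial distribution $\pi_n$ converges in law in $\DD([0,\infty);\Rd_\partial)$ to $X$ with initial distribution $\pi$. If $d\le2$, it converges in $\DD([0,\infty);\Rd)$.
\end{prop}

\begin{proof}
By Skorokhod's theorem, realize the laws in \eqref{joint} by pairs $(Y^n,A^n)$ and $(Y,A)$ such that $(Y^n,A^n)\to(Y,A)$ locally uniformly a.s. Let $\tau^n$ and $\tau$ be the right-continuous inverses of the clocks, and put $Y^n_\infty=Y_\infty=\partial$. By Section \ref{S2.2} we may take $X^n=Y^n\circ\tau^n$ and $X=Y\circ\tau$.

Let $t_n\to t<\infty$. Since $A$ is strictly increasing, $A_s<t$ for $s<\tau_t$ and $A_s>t$ for $s>\tau_t$. For fixed $s$ and large $n$, the same inequalities hold between $A^n_s$ and $t_n$. Hence
\begin{equation}\label{inverse}
\tau^n_{t_n}\to\tau_t\quad\text{in }[0,\infty].
\end{equation}
If $d\le2$, then $\tau_t<\infty$ by \ref{P1}. So $X^n_{t_n}\to X_t$ in $\Rd$ whenever $t_n\to t$, which means that $X^n\to X$ locally uniformly.

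Let $d\ge3$. For $M,T>0$ let $S:=\inf\{s\ge T:|Y^n_s|<M\}$. Chebyshev's inequality gives $\P(|W^n_u|\le\sqrt{2d})\ge1/2$ for $u\le1$. By the strong Markov property of $Y^n$ at $S$ and \eqref{smooth},
\[
\tfrac12\P(S<\infty)\le\int_T^\infty\P\big(|Y^n_s|\le M+\sqrt{2d}\big)\,ds\le C_M\int_T^\infty(s^{-d/2}+e^{-cs})\,ds.
\]
The right side does not depend on $n$ and tends to $0$ as $T\to\infty$. The Brownian motion $Y$ is also transient. If neither path visits $B(0,M)$ from time $T$ on, then $\dist(Y^n_s,Y_s)\le2/M$ for all $s\ge T$. Letting $n$, $T$ and $M$ tend to infinity in this order, we obtain
\[
\sup_{s\in[0,\infty]}\dist(Y^n_s,Y_s)\to0\quad\text{in probability.}
\]
Every subsequence has a further subsequence along which this holds a.s. Along the latter, \eqref{inverse} and the continuity of $Y:[0,\infty]\to\Rd_\partial$ give $X^n_{t_n}\to X_t$ in $\Rd_\partial$ whenever $t_n\to t$. This is again locally uniform convergence.
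\end{proof}

The following Palm formula expresses a start from $\mu$ through a start from Lebesgue measure.

\begin{lemma}\label{palm}
For every Borel function $H\ge0$ on $\DD$,
\[
\int\E H(Z^y)\,\mu(dy)=\int\E\Big[\int_0^1H(\Theta_sZ^x)\,dA^x_s\Big]dx.
\]
The same identity holds with $\mu_n$, $Z^{n,\cdot}$ and $A^{n,\cdot}$ in place of $\mu$, $Z^\cdot$ and $A^\cdot$.
\end{lemma}

\begin{proof}
Let $\Phi\ge0$ be a Borel function of a continuous path. Apply \eqref{pw} to $G(s,y)=\1_{\{s\le1\}}\Phi(y+W_{s+\cdot}-W_s)$ and take expectations. Since $W_{s+\cdot}-W_s$ has the law of $W$,
\[
\int\E\Big[\int_0^1\Phi(x+W_{s+\cdot})\,dA^x_s\Big]dx=\int\E\Phi(y+W)\,\mu(dy).
\]
This extends to $\Phi(w):=\1_\Lambda(w)H(w,A(w))$, which lies between two Borel functions that agree a.e.\ for the initial measure $\mu$. For this $\Phi$, additivity gives $\Phi(x+W_{s+\cdot})=H(\Theta_sZ^x)$ whenever $x+W\in\Lambda$.

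For the walk, the analogue of \eqref{pw} is just the substitution $y=x+W^n_s$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F:\DD\to[0,1]$ be continuous. Then $H(w,b):=f_0(w_0)F(w,b)$ is continuous on $\DD$. Take $(x,\omega)$ such that $Z^x$ is continuous and $Z^{n,x}\to Z^x$ locally uniformly. If $s_n\to s$, then $\Theta_{s_n}Z^{n,x}\to\Theta_sZ^x$ locally uniformly. So $H(\Theta_sZ^{n,x})$ converges uniformly in $s\in[0,1]$ to the continuous function $H(\Theta_sZ^x)$. Also $dA^{n,x}\to dA^x$ weakly on $[0,1]$. Hence
\[
\int_0^1H(\Theta_sZ^{n,x})\,dA^{n,x}_s\longrightarrow\int_0^1H(\Theta_sZ^x)\,dA^x_s.
\]
By Proposition \ref{clocks} this holds for a.e.\ $(x,\omega)$. Fatou's lemma and Lemma \ref{palm} give
\[
\liminf_{n\to\infty}\int f_0(y)\,\E F(Z^{n,y})\,\mu_n(dy)\ge\int f_0(y)\,\E F(Z^y)\,\mu(dy).
\]
The functions $\phi_{r_n}*f_0$ converge uniformly to $f_0$ and vanish outside a fixed compact set. So $\int f_0\,d\mu_n=\int\phi_{r_n}*f_0\,d\mu\to\int f_0\,d\mu>0$, and therefore
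\[
\liminf_{n\to\infty}\int\E F(Z^{n,y})\,\nu_n(dy)\ge\int\E F(Z^y)\,\nu(dy).
\]
Applying this to both $F$ and $1-F$ proves \eqref{joint} for $\pi_n=\nu_n$ and $\pi=\nu$. Since $\nu_n(\{a_n=0\})=0$ and $\nu(\sN)=0$, Proposition \ref{timechange} finishes the proof.
\end{proof}

\section{Approximation under individual starting points}\label{S4}

Assume \ref{H1}--\ref{H3}, so that $\sN=\emptyset$ and $a_n>0$ everywhere. Put $x_n:=x_{r_n}$. We treat the time intervals $[0,\delta]$ and $[\delta,\infty)$ separately.

\subsection{A short-time estimate}

\begin{lemma}\label{early}
Let $\Delta_{n,\delta}:=\sup_{t\le\delta}|W^n_t|+A^{n,x_n}_\delta$. Then
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E[1\wedge\Delta_{n,\delta}]=0.
\]
\end{lemma}

\begin{proof}
Take $\beta$ from \ref{H3} with $R=\sup_n|x_n|+2$. Choose $M$ with $\operatorname{supp}\phi\subset B(0,M)$, and let $n$ be so large that $Mr_n<1$. For $0<s<1$ and $x\in B(x_n,1)$,
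\begin{equation}\label{volume}
\begin{aligned}
\int_{B(x_n,s)}a_n(y)\,dy&=\int\phi_{r_n}(v)\,\mu(B(x_n+v,s))\,dv\le Cs^\beta,\\
a_n(x)&\le Cr_n^{-d}\mu(B(x,Mr_n))\le Cr_n^{\beta-d}.
\end{aligned}
\end{equation}
Since $\beta>d-2$, we can fix $\theta\in(0,1/2)$ with $\eta:=1+\theta\beta-d/2>0$. For $\delta<1$ let
\[
E:=\{|W^n_t|<t^\theta\text{ for all }t\in(0,\delta]\}.
\]
By Doob's inequality,
\[
\P(E^c)\le\sum_{k\ge0}\P\Big(\sup_{t\le2^{-k}\delta}|W^n_t|\ge(2^{-k-1}\delta)^\theta\Big)
\le\sum_{k\ge0}\frac{d\,2^{-k}\delta}{(2^{-k-1}\delta)^{2\theta}}=C\delta^{1-2\theta}.
\]
Now apply \eqref{smooth} to $f=a_n\1_{B(x_n,t^\theta)}$ and use \eqref{volume}:
\[
\E[A^{n,x_n}_\delta;E]\le C\int_0^\delta\big(t^{\theta\beta-d/2}+r_n^{\beta-d}e^{-ct/r_n^2}\big)\,dt\le C\delta^\eta+Cr_n^{\beta-d+2}.
\]
Hence $\limsup_n\E[1\wedge\Delta_{n,\delta}]\le C\delta^{1-2\theta}+\delta^\theta+C\delta^\eta$.
\end{proof}

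\subsection{Convergence in the Skorokhod topology under individual starting points}

\begin{lemma}\label{late}
For each $\delta>0$, $\Theta_\delta Z^{n,x_n}$ converges in law in $\DD$ to $\Theta_\delta Z^{x_0}$.
\end{lemma}

\begin{proof}
Let $F:\DD\to[0,1]$ be continuous, and put $u_n(x):=\E F(Z^{n,x})$ and $u(x):=\E F(Z^x)$. By Proposition \ref{clocks}, $u_n\to u$ Lebesgue-a.e. Let $V_n:=x_n+W^n_\delta$ and $V:=x_0+W_\delta$, so that $V_n\to V$ a.s. By the Markov property of each process,
\[
\E F(\Theta_\delta Z^{n,x_n})=\E u_n(V_n),\qquad \E F(\Theta_\delta Z^{x_0})=\E u(V).
\]
Let $D$ be an open ball and let $v:\Rd\to[0,1]$ be continuous. By \eqref{smooth},
\[
\E|u_n-v|(V_n)\le C\delta^{-d/2}\int_D|u_n-v|\,dx+2e^{-c\delta/r_n^2}+\P(V_n\notin D).
\]
The density of $V$ is bounded by $\delta^{-d/2}$, and $\E v(V_n)\to\E v(V)$. Therefore
\[
\limsup_{n\to\infty}|\E u_n(V_n)-\E u(V)|\le C\delta^{-d/2}\int_D|u-v|\,dx+2\P(V\notin D).
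\]
The right side is made arbitrarily small by taking first $D$ large and then $v$ close to $u$ in $L^1(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $\zeta\in\DD$ define $T_\delta\zeta\in\DD$ by $(T_\delta\zeta)_t:=(\Theta_\delta\zeta)_{(t-\delta)\vee0}$. Explicitly,
\[
T_\delta(w,b)_t=(w_{t\vee\delta},\,b_{t\vee\delta}-b_\delta).
\]
By Lemma \ref{late} and the continuous mapping theorem, $T_\delta Z^{n,x_n}$ converges in law to $T_\delta Z^{x_0}$. The uniform distance between $T_\delta Z^{n,x_n}$ and $Z^{n,x_n}$ is at most $2\Delta_{n,\delta}$.

Metrize $\DD$ by a metric that is dominated by the uniform distance, and let $F$ be bounded and Lipschitz for it. Then
\[
\limsup_{n\to\infty}|\E F(Z^{n,x_n})-\E F(Z^{x_0})|
\le C_F\limsup_{n\to\infty}\E[1\wedge\Delta_{n,\delta}]+\E|F(T_\delta Z^{x_0})-F(Z^{x_0})|.
\]
As $\delta\downarrow0$, the first term tends to $0$ by Lemma \ref{early}. The second tends to $0$ because $Z^{x_0}$ is continuous and $A^{x_0}_0=0$. So $Z^{n,x_n}$ converges in law to $Z^{x_0}$. This is \eqref{joint} for the point masses at $x_n$ and $x_0$, and Proposition \ref{timechange} gives the theorem.
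\end{proof}

\end{document}
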